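\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}l_{0,m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\upx}{\partial_{\underline{x}}}
\newcommand{\upy}{\partial_{\underline{y}}}
\newcommand{\Gy}{\Gamma_{\underline{y}}}
\newcommand{\Dy}{\Delta_{\underline{y}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Clifford-Fourier transforms and their Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
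De Bie, De Schepper and Sommen introduced a class of $m-1$ Clifford-Fourier transforms on $\mR^m$ whose kernels are finite sums of Bessel functions. They computed the eigenvalues, proved continuity on the Schwartz space, and showed that for even $m$ the class is closed under inversion. We give a short proof of these results. The kernels are built from solutions of the Helmholtz equation, and the eigenvalues attached to such a solution are among its Taylor coefficients. They can therefore be read off from the power series of one Bessel function. The argument treats even and odd dimensions together and needs no induction on the dimension. It also proves the closed formula of De Bie and Xu for the Clifford-Fourier kernel.
\end{abstract}

\maketitle

\section{Introduction}

Hypercomplex Fourier transforms act on functions with values in a Clifford algebra. They mix the components of such a function, in contrast with the classical transform
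\[
\cF[f](\uy)=\frac{1}{(2\pi)^{m/2}}\int_{\mR^m}e^{-I\langle\ux,\uy\rangle}f(\ux)\,dV(\ux),
\]
in which $I$ is the complex unit. A basic example is the Clifford-Fourier transform of Brackx, De Schepper and Sommen \cite{BDS}. Its kernel is $e^{-\frac{I\pi}{2}\Gy}e^{-I\langle\ux,\uy\rangle}$, with $\Gy$ the angular Dirac operator. For even $m$, De Bie and Xu \cite{DBXu} expressed this kernel as a finite sum of Bessel functions.

De Bie, De Schepper and Sommen \cite{DBNS} then found that the first order system satisfied by this kernel has a whole class of such solutions $K^i_{+,m}$, $0\le i\le m-2$, in every dimension $m\ge 2$. Their main theorem \cite[Theorem 6.3]{DBNS} makes three assertions about the associated transforms $\cF^i_{+,m}$. Each of them is a continuous operator on the Schwartz space. For even $m$ one has
\begin{equation}\label{inv}
\cF^i_{+,m}\,\cF^{m-2-i}_{+,m}=\cF^{m-2-i}_{+,m}\,\cF^i_{+,m}=\mathrm{id}.
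\end{equation}
Finally, again for even $m$, the middle kernel is the Clifford-Fourier kernel up to sign:
\begin{equation}\label{middle}
K^{(m-2)/2}_{+,m}(\ux,\uy)=-e^{-\frac{I\pi}{2}\Gy}\bigl(e^{-I\langle\ux,\uy\rangle}\bigr).
\end{equation}

The difficulty lies in finding the eigenvalues. In \cite{DBNS}, and in the review \cite{DB}, this is done by expanding the kernels in Bessel functions and Gegenbauer polynomials. There are twelve such series in \cite{DBNS}. They are proved by induction on $m$, starting from known expansions for $m=2$ and $m=3$, and the two extreme kernels need a separate computation at each step. Clifford versions of the Bochner identities then give the spectrum. For the continuity argument and for \eqref{middle} the reader is referred to \cite{DBXu}.

Other constructions of the kernel \eqref{middle} and of its fractional versions have appeared since. Craddock and Hogan \cite{CH} solve wave-type problems. Constales, De Bie and Lian \cite{CDL} avoid the induction by computing a Laplace transform of the kernel and inverting it; see \cite{DOY} for Laplace methods applied to a related family. De Bie, Oste and Van der Jeugt \cite{DOV} study transforms that satisfy the Helmholtz relations. They factor these through $\cF$ and pass from prescribed eigenvalues to a series for the kernel.

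We also use the Helmholtz equation, but in order to pass from the kernel to the eigenvalues. Put $s=\langle\ux,\uy\rangle$ and $t^2=|\ux|^2|\uy|^2-s^2$. For a scalar solution that is entire in $s$ and $t^2$, the rule is to \emph{set $t^2=-s^2$ and take the derivatives at $s=0$}. For instance, the even parts of $K^0_{+,4}$ and $K^2_{+,4}$ are $t^{-1}\sin t$ and $s^2t^{-1}\sin t+\cos t$. The substitution turns them into
\[
\frac{\sinh s}{s}=\sum_{k\text{ even}}\frac{1}{k+1}\,\frac{s^k}{k!},\qquad
s\sinh s+\cosh s=\sum_{k\text{ even}}(k+1)\,\frac{s^k}{k!},
\]
and the reciprocal coefficients are the reason for \eqref{inv}. The principle behind the rule is known: an entire solution of the Helmholtz equation is determined by its values on the complex null cone, see Wada and Morimoto \cite{WM}. We prove the version we need in a few lines. What we add is its application to the kernels $K^i_{+,m}$, which replaces the induction, the Gegenbauer series and the Clifford Bochner identities. No result of the papers above is assumed.

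Section \ref{Prelim} lists the textbook facts that we use and defines the kernels. Section \ref{Approach} proves the rule, and Section \ref{Kernels} applies it to obtain the eigenvalues. The main theorem follows in Section \ref{Properties} as Theorem \ref{main}. We end by recovering the $L_2$ theory, the series expansions and the characterization of the class, none of which is needed for that theorem.

\section{Preliminaries}\label{Prelim}

\subsection{Clifford analysis and spherical harmonics}
For the following material see \cite{DSS,SW}. Let $m\ge2$. Functions take values in the complexification of the Clifford algebra $\Cl$, which is generated by $e_1,\dots,e_m$ with $e_ae_b+e_be_a=-2\delta_{ab}$. Complex conjugation is denoted by $c$, and $\cS$ and $L_2$ are the Schwartz and Lebesgue spaces of such functions on $\mR^m$. We write $\ux=\sum x_ae_a$ and $\ux\wedge\uy=\frac12(\ux\,\uy-\uy\,\ux)$, and we put
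\[
s=\langle\ux,\uy\rangle,\qquad u=\tfrac12|\ux|^2|\uy|^2,\qquad t=|\ux\wedge\uy|=\sqrt{2u-s^2}.
\]
The Dirac and Gamma operators are
\[
\upy=\sum_a e_a\partial_{y_a},\qquad
\Gy=-\sum_{a<b}e_ae_b\,(y_a\partial_{y_b}-y_b\partial_{y_a}).
\]
For a scalar function $F(s,u)$ the chain rule gives
\begin{equation}\label{chain}
\Gy F=(\ux\wedge\uy)\,\partial_sF,\qquad
\Dy F=|\ux|^2\bigl(\partial_s^2+(2s\partial_s+2u\partial_u+m)\,\partial_u\bigr)F.
\end{equation}

Let $\cH_k$ be the space of harmonic polynomials that are homogeneous of degree $k$. Every polynomial is a finite sum of terms $|\uy|^{2j}H$ with $H\in\cH_k$ and $j,k\ge0$, and
\begin{equation}\label{lap}
\Dy\bigl(|\uy|^{2j}H\bigr)=2j\,(2j+2k+m-2)\,|\uy|^{2j-2}H .
\end{equation}
Let $P_k$ be the orthogonal projection onto the spherical harmonics of degree $k$, applied on each sphere $|\uy|=r$. On each sphere it is an integral operator with a smooth kernel, and it commutes with $\Gy$. A continuous function $f$ is determined by the functions $P_kf$.

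Let $\cM_k\subset\cH_k$ be the subspace annihilated by $\upy$, and put $\cM_{-1}=0$. Then $\cH_k=\cM_k\oplus\uy\cM_{k-1}$, orthogonally on the unit sphere. The operator $\Gy$ commutes with radial factors, and
\begin{equation}\label{gamma}
\Gy=-k\ \text{ on }\cM_k,\qquad \Gy=k+m-2\ \text{ on }\uy\cM_{k-1}.
\end{equation}
Thus $e^{-\frac{I\pi}{2}\Gy}$ is the unitary operator, on each sphere, that multiplies these two spaces by $(-I)^{-k}$ and $(-I)^{k+m-2}$ respectively.

Choose a basis $\{M_k^{(\ell)}\}$ of $\cM_k$ over $\mC$ that is orthonormal on the unit sphere. With $L_p^\alpha$ the Laguerre polynomials, the Hermite functions
\begin{align*}
\psi_{2p,k,\ell}(\uy)&=L_p^{m/2+k-1}(|\uy|^2)\,M_k^{(\ell)}(\uy)\,e^{-|\uy|^2/2},\\
\psi_{2p+1,k,\ell}(\uy)&=L_p^{m/2+k}(|\uy|^2)\,\uy\,M_k^{(\ell)}(\uy)\,e^{-|\uy|^2/2}
\end{align*}
form an orthogonal basis of $L_2$. The function $\psi_{j,k,\ell}$ has eigenvalue $2j+2k+m$ for the harmonic oscillator and $(-I)^{j+k}$ for $\cF$. By the Hermite description of the Schwartz space \cite[Appendix to V.3]{RS}, a function $f=\sum a_{j,k,\ell}\psi_{j,k,\ell}$ lies in $\cS$ if and only if the norms
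\begin{equation}\label{norms}
\Bigl(\sum_{j,k,\ell}(1+j+k)^{2N}\,\|a_{j,k,\ell}\psi_{j,k,\ell}\|_{L_2}^2\Bigr)^{1/2},\qquad N=0,1,2,\dots,
\end{equation}
are finite, and these norms define the topology of $\cS$.

\subsection{Bessel functions}
We take $0!!=(-1)!!=1$ and extend $1/d!!$ to all integers by the rule $1/(d-2)!!=d/d!!$. The entire functions
\[
\phi_d(v)=\sum_{n=0}^\infty\frac{v^n}{n!\,(2n+d)!!},\qquad d\in\mathbb{Z},
\]
satisfy $\phi_d'=\phi_{d+2}$. Put $\widetilde J_\alpha(t)=t^{-\alpha}J_\alpha(t)$, and let $\kappa_m=\sqrt{\pi/2}$ for even $m$ and $\kappa_m=1$ for odd $m$. The series that defines the Bessel function reads
\begin{equation}\label{bessel}
\kappa_m\,\widetilde J_{d/2}(t)=\phi_d(-t^2/2),\qquad d\equiv m-1 .
\end{equation}
Here and below, congruences are modulo $2$. For $\alpha\ge-1/2$ the function $\widetilde J_\alpha$ is bounded on $[0,\infty)$, because $J_\alpha(t)=O(t^{-1/2})$ at infinity.

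\subsection{The class of Clifford-Fourier transforms}
For $0\le i\le m-2$ put
\begin{equation}\label{G}
G^i_m=\kappa_m\sum_{\ell=0}^{\lfloor i/2\rfloor}\frac{i!}{2^\ell\,\ell!\,(i-2\ell)!}\;s^{i-2\ell}\,\widetilde J_{(m-3-2\ell)/2}(t).
\end{equation}
The kernels of \cite{DBNS} are
\begin{equation}\label{K}
K^i_{+,m}=\sigma_i\,G^i_m+\eps\,\bigl((\ux\wedge\uy)\,G^i_{m+2}-i\,G^{i-1}_m\bigr),
\qquad \sigma_i=(-1)^i(-I)^m\eps^c,
\end{equation}
where the last term is zero for $i=0$. For even $m$ one takes $\eps=1$. For odd $m$, $\eps$ is an arbitrary complex number, called $e_i$ in \cite{DBNS}. In the notation of that paper, $\tilde f^i_m=-iG^{i-1}_m$, $\hat f^i_m=(-1)^{\lceil m/2\rceil+i}G^i_m$ and $g^i_m=G^i_{m+2}$.

All Bessel functions in \eqref{K} have order at least $-1/2$, so
\begin{equation}\label{bound}
|K^i_{+,m}(\ux,\uy)|\le C\,(1+|\ux||\uy|)^{i+1}.
\end{equation}
Hence, for $f\in\cS$, the integral
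\[
\cF^i_{+,m}[f](\uy)=\frac{1}{(2\pi)^{m/2}}\int_{\mR^m}K^i_{+,m}(\ux,\uy)\,f(\ux)\,dV(\ux)
\]
converges and is a continuous function of $\uy$.

\section{Power series approach}\label{Approach}

The following lemma compares a solution of the Helmholtz equation with the plane wave. The projections act in $\uy$, with $\ux$ fixed.

\begin{lemma}\label{rule}
Let
\[
F(s,u)=\sum_{k,j\ge0}c_{k,j}\,\frac{s^k}{k!}\,\frac{(-u)^j}{j!}
\]
be an entire function whose coefficients satisfy
\begin{equation}\label{rec}
c_{k+2,j}+c_{k,j}=(2k+2j+m)\,c_{k,j+1}.
\end{equation}
Then $\Dy F=-|\ux|^2F$, and for all $k\ge0$
\[
P_kF=I^k\,c_{k,0}\,P_k\,e^{-Is}.
\]
\end{lemma}

\begin{proof}
By \eqref{chain}, condition \eqref{rec} is the equation $\Dy F=-|\ux|^2F$ written out in coefficients. Fix $k$ and put $D=F-I^kc_{k,0}\,e^{-Is}$. This function solves the same equation, so its homogeneous parts $D_n$ of degree $n$ in $\uy$ satisfy $\Dy D_n=-|\ux|^2D_{n-2}$.

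We have $P_kD_n=0$ unless $n=k+2j$ with $j\ge0$, and $P_kD_{k+2j}=|\uy|^{2j}H_j$ with $H_j\in\cH_k$. By \eqref{lap},
\[
2j\,(2j+2k+m-2)\,H_j=-|\ux|^2H_{j-1},\qquad j\ge1.
\]
The monomial $s^k$ does not occur in $D$. Since $u$ is constant on spheres, $D_k$ agrees on each sphere with a polynomial of degree less than $k$. Hence $H_0=0$, and so all $H_j$ vanish. As $\sum D_n$ converges uniformly on spheres, $P_kD=0$.
\end{proof}

\section{The kernels in arbitrary dimension}\label{Kernels}

\subsection{Taylor expansion}
We regard $G^i_m$ as a function of the independent variables $s$ and $u$.

\begin{lemma}\label{taylor}
For $0\le i\le m-2$ the function $G^i_m$ is entire, and
\begin{equation}\label{Gseries}
G^i_m=\sum_{\substack{k,j\ge0\\ k\equiv i}}\frac{(k+i-1)!!}{(k+2j+m-3-i)!!}\;\frac{s^k}{k!}\,\frac{(-u)^j}{j!}.
\end{equation}
\end{lemma}

\begin{proof}
Put $d=m-3-2i$ and $v=s^2/2-u=-t^2/2$. By Taylor's formula,
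\[
\phi_d\bigl((s+h)^2/2-u\bigr)=\sum_{n\ge0}\phi_{d+2n}(v)\,\frac{(sh+h^2/2)^n}{n!}.
\]
The term $n=i-\ell$ contributes $s^{i-2\ell}\phi_{m-3-2\ell}(v)/(2^\ell\ell!\,(i-2\ell)!)$ to the coefficient of $h^i$. So \eqref{bessel} and \eqref{G} give
\begin{equation}\label{rodrigues}
G^i_m=\partial_s^i\,\phi_d(s^2/2-u).
\end{equation}
By the binomial theorem and $(2n)!=2^nn!\,(2n-1)!!$,
\[
\phi_d(s^2/2-u)=\sum_{n,j\ge0}\frac{(2n-1)!!}{(2n+2j+d)!!}\;\frac{s^{2n}}{(2n)!}\,\frac{(-u)^j}{j!}.
\]
Differentiate $i$ times in $s$ and put $k=2n-i$.
\end{proof}

\begin{remark}
The derivative $\partial_s$ at fixed $u$ is the operator that raises the dimension in \cite{DBXu,DBNS}, and \eqref{rodrigues} is a closed form of the recursion used there. For the middle kernels, compare the generating function in \cite{CDL}.
\end{remark}

\subsection{Eigenvalues}
Put $i'=m-2-i$ and
\begin{equation}\label{rho}
\rho^i_k=\frac{(k+i-1)!!}{(k+i'-1)!!},\qquad k\equiv i .
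\end{equation}

\begin{proposition}\label{multiplier}
For $0\le i\le m-2$ and $k\ge0$ one has
\[
P_kK^i_{+,m}=I^kA_k\,P_k\,e^{-Is},\qquad\text{where}\quad
A_k=\begin{cases}\sigma_i\,\rho^i_k,&k\equiv i,\\[4pt]
\eps\,\rho^i_{k+1}\,\dfrac{\Gy-i}{k+i},&k\not\equiv i.\end{cases}
\]
\end{proposition}

\begin{proof}
Define $G^{-1}_m$ by the series \eqref{Gseries} with $i=-1$. Comparing coefficients gives $\partial_sG^{i-1}_m=G^i_{m+2}$ for $0\le i\le m-2$; in particular $G^{-1}_m$ is entire. By \eqref{chain}, formula \eqref{K} becomes
\begin{equation}\label{Kgamma}
K^i_{+,m}=\sigma_i\,G^i_m+\eps\,(\Gy-i)\,G^{i-1}_m .
\end{equation}
For $-1\le i\le m-2$, the coefficients in \eqref{Gseries} satisfy
\[
c_{k+2,j}=(k+i+1)\,c_{k,j+1},\qquad c_{k,j}=(k+2j+m-1-i)\,c_{k,j+1}.
\]
The sum of these two relations is \eqref{rec}, so Lemma \ref{rule} applies to both functions in \eqref{Kgamma}. For $G^i_m$ the coefficient $c_{k,0}$ is $\rho^i_k$ if $k\equiv i$, and zero otherwise. For $G^{i-1}_m$ it is $(k+i-2)!!/(k+i')!!=\rho^i_{k+1}/(k+i)$ if $k\not\equiv i$, and zero otherwise. Since $P_k$ commutes with $\Gy$, the result follows.
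\end{proof}

The next statement combines Theorems 4.3 and 5.4 of \cite{DBNS}.

\begin{theorem}\label{eigen}
Let $m\ge2$ and $0\le i\le m-2$. If $k\equiv i$, then
\begin{align*}
\cF^i_{+,m}[\psi_{2p,k,\ell}]&=(-1)^p\,\sigma_i\,\rho^i_k\;\psi_{2p,k,\ell},\\
\cF^i_{+,m}[\psi_{2p+1,k,\ell}]&=(-1)^p\,\eps\,\rho^i_k\;\psi_{2p+1,k,\ell}.
\end{align*}
If $k\not\equiv i$, then
\begin{align*}
\cF^i_{+,m}[\psi_{2p,k,\ell}]&=(-1)^{p+1}\,\eps\,\rho^i_{k+1}\;\psi_{2p,k,\ell},\\
\cF^i_{+,m}[\psi_{2p+1,k,\ell}]&=(-1)^p\,\sigma_i\,\rho^i_{k+1}\;\psi_{2p+1,k,\ell}.
\end{align*}
\end{theorem}

\begin{proof}
On each sphere, $P_n$ and $A_nP_n$ are integral operators with smooth kernels that multiply from the left. By \eqref{bound} and Fubini's theorem, Proposition \ref{multiplier} gives
\[
P_n\,\cF^i_{+,m}[f]=I^nA_n\,P_n\,\cF[f],\qquad f\in\cS,\quad n\ge0.
\]
Let $\psi$ be $\psi_{2p,k,\ell}$ or $\psi_{2p+1,k,\ell}$. It is a radial multiple of an element of $\cH_n$, with $n=k$ or $n=k+1$ respectively, and $\cF[\psi]=(-1)^p(-I)^n\psi$. Comparing all projections, we get
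\[
\cF^i_{+,m}[\psi]=(-1)^pA_n\psi .
\]
By \eqref{gamma}, $\Gy-i$ acts on $\psi_{2p,k,\ell}$ as $-(k+i)$ and on $\psi_{2p+1,k,\ell}$ as $k+i'+1$. This gives the four formulas. For the second one we use $(k+i'+1)\,\rho^i_{k+2}=(k+i+1)\,\rho^i_k$.
\end{proof}

\section{Properties of the transforms}\label{Properties}

\subsection{Continuity and inversion}
We can now prove the main theorem of \cite{DBNS}.

\begin{theorem}\label{main}
Let $m\ge2$ and $0\le i\le m-2$.
\begin{enumerate}
\item The transform $\cF^i_{+,m}$ maps $\cS$ continuously into $\cS$.
\item If $m$ is even, then \eqref{inv} holds on $\cS$. In particular, $\cF^{(m-2)/2}_{+,m}$ is an involution.
\item If $m$ is even, then the kernel $K^{(m-2)/2}_{+,m}$ is given by \eqref{middle}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Stirling's formula,
\begin{equation}\label{growth}
\rho^i_k\asymp(1+k)^{(i-i')/2}.
\end{equation}
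So the diagonal operator $T$ with the eigenvalues of Theorem \ref{eigen} is continuous on $\cS$, by \eqref{norms}. Fix $\uy$. The maps $f\mapsto T[f](\uy)$ and $f\mapsto\cF^i_{+,m}[f](\uy)$ are continuous on $\cS$, the latter by \eqref{bound}. They agree on the $\psi_{j,k,\ell}$, whose span is dense. Hence $\cF^i_{+,m}=T$.

(2) For even $m$ we have $i\equiv i'$, $\eps=1$ and $\sigma_i=\sigma_{i'}=\pm1$. Moreover $\rho^i_k\,\rho^{i'}_k=1$ by \eqref{rho}. Thus $\cF^i_{+,m}$ and $\cF^{i'}_{+,m}$ have reciprocal eigenvalues on each $\psi_{j,k,\ell}$, and \eqref{inv} follows from (1).

(3) Here $i=i'$, so $\rho^i_k=1$ and $\sigma_i=-1$. By \eqref{gamma}, $\Gy-i$ equals $-(k+i)$ on $\cM_k$ and $k+i$ on $\uy\cM_{k-1}$. Hence, for either parity of $k$, the operator $-I^kA_k$ acts as
\[
I^k=(-I)^{-k}\ \text{ on }\cM_k,\qquad (-1)^{k+i}I^k=(-I)^{k+m-2}\ \text{ on }\uy\cM_{k-1}.
\]
So it equals $e^{-\frac{I\pi}{2}\Gy}$ on $\cH_k$. By Proposition \ref{multiplier}, the two sides of \eqref{middle} have the same projections $P_k$, and they are therefore equal.
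\end{proof}

\begin{remark}
Let $\eps\ne0$. Since the $\psi_{j,k,\ell}$ are an orthogonal basis, Theorem \ref{eigen} and \eqref{growth} show that $\cF^i_{+,m}$ is bounded on $L_2$ exactly when $i\le(m-2)/2$, and unitary exactly when $i=(m-2)/2$. This is \cite[Theorem 6.4]{DBNS}. The reciprocal eigenvalues also grow at most polynomially, so $\cF^i_{+,m}$ is an automorphism of $\cS$ for odd $m$ as well.
\end{remark}

\subsection{Series expansions}
The series from which the eigenvalues were derived in \cite{DBNS} are now a consequence of Lemmas \ref{rule} and \ref{taylor}. Put $z=|\ux||\uy|$, $w=s/z$ and $\lambda=(m-2)/2$, and let $C_k^\lambda$ be the Gegenbauer polynomials.

\begin{theorem}\label{series}
For $0\le i\le m-2$,
\[
G^i_m=2^\lambda\,\Gamma(\lambda)\sum_{k\equiv i}(k+\lambda)\,\frac{(k+i-1)!!}{(k+m-3-i)!!}\;z^{-\lambda}J_{k+\lambda}(z)\,C_k^\lambda(w).
\]
For $m=2$, the product $\Gamma(\lambda)(k+\lambda)C_k^\lambda(w)$ stands for its limit as $\lambda\to0$.
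\end{theorem}

\begin{proof}
On each sphere, the smooth function $G^i_m$ is the uniformly convergent sum of its projections. The two lemmas therefore give $G^i_m=\sum_{k\equiv i}I^k\rho^i_k\,P_ke^{-Is}$. Now insert the classical plane wave expansion \cite[Section 11.5]{W}, which states that
\[
P_k\,e^{-Is}=2^\lambda\,\Gamma(\lambda)\,(k+\lambda)\,(-I)^k\,z^{-\lambda}J_{k+\lambda}(z)\,C_k^\lambda(w).\qedhere
\]
\end{proof}

Applied to $G^{i-1}_m$, $G^i_m$ and $G^i_{m+2}$, this formula gives all twelve series of \cite[Theorems 4.2 and 5.3]{DBNS}.

\subsection{The Clifford-Fourier system}
The kernels were originally obtained by solving
\begin{equation}\label{system}
\upy[K]=(-I)^m\,K(\ux,-\uy)^c\,\ux,\qquad [K]\upx=(-I)^m\,\uy\,K(\ux,-\uy)^c ,
\end{equation}
where $[K]\upx=\sum_a(\partial_{x_a}K)\,e_a$. For completeness we recover this characterization. The second half of the proof is the first step of the computation in \cite[Section 4.1]{DBNS}; the remaining steps are not needed once the kernels are known to be solutions.

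\begin{proposition}
Each $K^i_{+,m}$ solves \eqref{system}. Conversely, let $K=f(s,t)+(\ux\wedge\uy)\,g(s,t)$ be a solution, with $f,g$ scalar and, for even $m$, real. Suppose that $f$ and $g$ are polynomials in $s$ of degree at most $m-2$, with coefficients that are smooth for $t>0$ and bounded near $t=0$. Then $K$ is a real linear combination of kernels \eqref{K}, where for odd $m$ the constant $\eps$ may depend on $i$.
\end{proposition}

\begin{proof}
A kernel of this form is unchanged if we reverse all Clifford products and interchange $\ux$ and $\uy$. This operation exchanges the two equations in \eqref{system}, so it suffices to consider the first.

Write $G=G^i_m$ and $L=(\ux\wedge\uy)\,G^i_{m+2}-iG^{i-1}_m$, so that $K^i_{+,m}=\sigma_iG+\eps L$. In the variables $(s,u)$, the operator $\partial_s+s\partial_u$ annihilates $t$. So \eqref{G} gives $(\partial_s+s\partial_u)G=iG^{i-1}_m$, while \eqref{Gseries} gives $\partial_uG=-G^i_{m+2}$. Since $\upy s=\ux$ and $\upy u=|\ux|^2\uy=(s+\ux\wedge\uy)\,\ux$, we obtain $\upy G=-L\,\ux$. Applying $\upy$ again and using $\upy^2G=-\Dy G=|\ux|^2G$, we find $\upy L=G\,\ux$. The functions $G$ and $L$ are real, with parities $(-1)^i$ and $(-1)^{i+1}$ in $\uy$. Hence both sides of the first equation equal $(\eps G-\sigma_iL)\,\ux$.

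For the converse we use the variables $(s,t)$. We have $\upy t=-\ux(\ux\wedge\uy)/t$, $\upy[\ux\wedge\uy]=(m-1)\ux$ and $(\ux\wedge\uy)^2=-t^2$, and $\ux$ anticommutes with $\ux\wedge\uy$. The first equation thus becomes
\begin{align*}
\partial_sf+t\,\partial_tg+(m-1)g&=(-I)^mf(-s,t)^c,\\
\partial_sg-t^{-1}\partial_tf&=(-I)^mg(-s,t)^c.
\end{align*}
Let $s^i$ be the highest power of $s$ in $f$ or $g$, with coefficients $f_i(t)$ and $g_i(t)$, and put $\tau=(-1)^i(-I)^m$. Then
\[
tg_i'+(m-1)g_i=\tau f_i^c,\qquad f_i'=-\tau\,t\,g_i^c ,
\]
and so $tg_i''+mg_i'+tg_i=0$. The solutions of this Bessel equation that are bounded at $0$ are the multiples of $\widetilde J_{(m-1)/2}$. By subtracting a real multiple of $K^i_{+,m}$, with a suitable $\eps$ if $m$ is odd, we can therefore make $g_i=0$. Then $f_i=0$ too, and we conclude by induction on the degree.
\end{proof}

\end{document}
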